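# The film thickness law for elastohydrodynamic line contacts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the thickness of the lubricant film in every steady solution of the elastohydrodynamic line contact problem. The result holds for all loads and speeds and for every nondecreasing pressure–viscosity law. The lubricated gap exceeds the dry Hertz gap by an amount that is everywhere comparable to the central film thickness, and this thickness obeys one explicit relation. For an exponential viscosity, the relation contains the four classical regimes of Martin, Blok, Herrebrugh and Ertel–Grubin, together with all transitions between them. We also prove that the Ertel–Grubin, Blok and Martin formulas are asymptotically exact, constants included.

## 1. Introduction

This paper concerns the steady equations of elastohydrodynamic lubrication for a line contact,
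$$
p'=\varepsilon\,\eta(p)\,\frac{h-k}{h^3}\ \text{ on }\{p>0\},\qquad
h=h_0+\frac{x^2}{2}-\frac1\pi\int_{\mathbb R}p(s)\log|x-s|\,ds,\qquad
\int_{\mathbb R}p=\frac\pi2. \tag{1.1}
$$
They describe two elastic cylinders rolling against each other with a film of incompressible lubricant between them. The first is the Reynolds equation for the pressure $p\ge0$. The second gives the gap $h>0$ between the deformed surfaces, and the third prescribes the load. The parameter $\varepsilon>0$ is proportional to the speed, and $\eta$ is the viscosity, normalized by $\eta(0)=1$.

The constants $h_0$ and $k$ are unknown. The number $k$ is the flux of lubricant, and it equals the gap at the pressure maximum. We call it the *central film thickness*. Without lubricant, the pressure and the gap are those of Hertz,
$$
p_H(x)=\sqrt{(1-x^2)_+},\qquad h_H(x)=\int_1^{\max\{|x|,1\}}\sqrt{s^2-1}\,ds. \tag{1.2}
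$$

The main question about (1.1) is how thick the film is, because this decides whether the surfaces in a gear or a roller bearing touch. Engineering practice answers it with formulas obtained from simplified models, formal asymptotics and computation [6, 14, 18]. To our knowledge, these formulas have not been proved for solutions of the coupled system. For the exponential (Barus) law, our results are as follows.

**Theorem 1.1.** *Let $\eta$ be continuous and nondecreasing, with $\eta(t)=e^{\alpha t}$ for $0\le t\le 1$ and some $\alpha\ge0$. Every solution of (1.1) satisfies*
$$
h(x)-h_H(x)\ \asymp\ \min h\ \asymp\ k\ \asymp\ \varepsilon+\varepsilon^{3/5}+\min\{(\varepsilon\alpha)^{2/3},(\varepsilon\alpha)^{3/4}\}\qquad(x\in\mathbb R), \tag{1.3}
$$
*with absolute constants. If $\varepsilon\alpha\to0$ and $\varepsilon\alpha^5\to\infty$, then the Ertel–Grubin formula holds:*
$$
k=(1+o(1))\,\big(2\pi\,3^{-17/6}\,\varepsilon\alpha\big)^{3/4}.
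$$

Section 2 gives the boundary conditions and a fuller statement for arbitrary viscosity laws. Three limitations should be noted. We do not prove uniqueness, and we do not identify a limiting constant in the regime $k\asymp\varepsilon^{3/5}$. Also, although the estimates apply to every solution for every law, we construct solutions only when $\int_0^\infty dt/\eta=\infty$. That condition holds for any law that is cut off at some pressure, however high, and the constants do not depend on the cutoff.

We next recall where the four terms in (1.3) come from. Martin [17] treated rigid cylinders with constant viscosity and found a thickness proportional to $\varepsilon$. Blok [4] kept the cylinders rigid and obtained $(\varepsilon\alpha)^{2/3}$ for a strongly pressure-dependent viscosity.

For elastic cylinders with constant viscosity, the exponent $3/5$ goes back to the computations of Herrebrugh [12]. The corresponding boundary layers were studied by matched asymptotics by Bissett [3] and by Snoeijer, Eggers and Venner [21]. See [2] for a recent account.

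The regime relevant to steel contacts is the one in which both elasticity and the growth of viscosity matter. It was first treated by Ertel [8] and Grubin [11]. They *assumed* that the gap in the inlet is $k+h_H$, and then integrated the Reynolds equation. Greenwood [10] extended this model to the outlet. Kudish [15] points out that such derivations rest on strong assumptions about the solution whose validity is in question, and he develops formal asymptotics in their place. The four regimes were assembled into charts by Johnson [14] and Moes [18].

The rigorous literature has mainly addressed solvability on bounded domains. See Oden and Wu [19], Hu [13], Rodrigues [20], Bayada, El Alaoui Talibi and Vázquez [1], and Ciuperca and Tello [5]. These works do not determine how the film thickness depends on load and speed.

The central step in our proof is the bound $h-h_H\lesssim k$. It is not evident, because $(h-k)/h^3$ is small both for $h\approx k$ and for $h\gg k$. A moderate pressure gradient is therefore compatible with a thick film, or with thick pockets of trapped lubricant.

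We exclude these by examining the maximum of $h-h_H$. Downstream of that point the film must close to thickness $2k$, which bounds the viscosity at the maximum. With this bound, the pressure is nearly constant upstream in the pocket. A square-root barrier then shows that the pocket must be the inlet itself, and a last estimate rules this out as well. The film thickness law follows by short arguments, and the Ertel–Grubin assumption follows from a rigidity property of the rescaled inlet.

The results are stated in Section 2, and the bound on $h-h_H$ is proved in Section 3. Section 4 derives the thickness estimates and the existence of solutions. Section 5 proves the asymptotic formulas, and Section 6 relates them to their classical forms. Two appendices collect facts on the Hertz solution and the half Laplacian.

## 2. The line contact equations

We write $X\lesssim Y$ if $X\le CY$ with an absolute constant $C$, and $X\asymp Y$ if also $Y\lesssim X$. A subscript indicates any further dependence. We write $X\sim Y$ if $X/Y\to1$.

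### 2.1. Solutions and main results

Throughout, $\eta:[0,\infty)\to[1,\infty)$ is continuous and nondecreasing, with $\eta(0)=1$. The *reduced pressure* is
$$
q=Q(p),\qquad Q(t)=\int_0^t\frac{ds}{\eta(s)},\quad 0\le t\le\infty .
$$
The function $Q$ is increasing and concave, and $Q(t)\le t$.

**Definition 2.1.** A *solution* consists of a number $k>0$, a continuous function $h>0$, and a function $p:\mathbb R\to[0,\infty]$ with $\int p\log(2+|x|)\,dx<\infty$, such that:

1. the second equation in (1.1) holds a.e. for some $h_0$, and $\int p=\pi/2$;
2. $q=Q(p)$ is locally Lipschitz, and
$$
q'=\varepsilon\,\frac{h-k}{h^3}\ \text{ on }\{q>0\},\qquad h\ge k\ \text{ on }\{q=0\}; \tag{2.1}
$$
3. $q>0$ near $-\infty$, $q(-\infty)=0$, and $q=0$ near $+\infty$.

This is a fully flooded contact with mass-conserving cavitation [7]: where $p=0$, the gap must be wide enough to carry the flux $k$. The pressure may be infinite on a null set, so a singular pressure spike is allowed.

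The definition includes the classical formulation with the Reynolds exit condition. There $p>0$ on $(-\infty,b)$, $p=0$ on $[b,\infty)$, and $h(b)=k$. In that case $h$ is $C^1$ near $b$, it satisfies $h'(b)\ge0$, and it is convex on $(b,\infty)$. Hence $h\ge k$ on $[b,\infty)$.

Define
$$
\ell(s)=\min\{s^{2/3},s^{1/2}\},\qquad \ell=\ell(k),\qquad P=\frac{\min\{k,1\}}{\ell}=\min\{k^{1/3},k^{-1/2}\}.
$$
The numbers $\ell$ and $P$ are the length and pressure scales of the inlet.

**Theorem 2.2.** *For every $\varepsilon>0$ and every $\eta$, each solution satisfies*
$$
h(x)-h_H(x)\asymp\min h\asymp k\quad\text{for all }x\in\mathbb R, \tag{2.2}
$$
$$
\frac{\varepsilon\,\ell}{k^2}\asymp Q(P). \tag{2.3}
$$
*The constants are independent of $\varepsilon$, $\eta$ and the solution. If $Q(\infty)=\infty$, a solution exists for every $\varepsilon>0$.*

In the heavily loaded range $k\le1$, relation (2.3) reads $k^{4/3}Q(k^{1/3})\asymp\varepsilon$.

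To state the sharp constants, let $\beta\approx0.4751$ be the positive root of
$$
\int_{-\infty}^\beta\frac{z^2-\beta^2}{(1+z^2)^3}\,dz=0. \tag{2.4}
$$
It is unique because the left side is strictly decreasing in $\beta>0$. Put
$$
C_B=\frac{\pi\sqrt2}{8}(1+\beta^2)^{3/2}(1-3\beta^2)\approx0.243,\qquad C_G=2\pi\,3^{-17/6}\approx0.279 .
$$

**Theorem 2.3.** *Suppose that $\eta(t)=e^{\alpha t}$ for $0\le t\le1$. Then every solution satisfies (1.3). Moreover, the following hold along any sequence of such laws, parameters and solutions.*

1. *If $\varepsilon\to\infty$ and $\alpha^2/\varepsilon\to0$, then $k\sim\varepsilon/\pi$.*
2. *If $\varepsilon\alpha\to\infty$ and $\alpha^2/\varepsilon\to\infty$, then $k\sim(C_B\,\varepsilon\alpha)^{2/3}$.*
3. *If $\varepsilon\alpha\to0$ and $\varepsilon\alpha^5\to\infty$, then $k\sim(C_G\,\varepsilon\alpha)^{3/4}$. In addition, $k^{-1}(h-h_H)(-1+k^{2/3}\xi)\to1$ in $L^1_{\rm loc}(d\xi)$.*

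The last assertion is the assumption of Ertel and Grubin.

### 2.2. Reformulation in terms of the excess gap

Let $\Lambda=(-d^2/dx^2)^{1/2}$, and let $\mathcal Gf=-\frac1\pi\int f(s)\log|\cdot-s|\,ds$. Then $\Lambda\mathcal Gf=f$ and $(\mathcal Gf)''=-\Lambda f$ in the sense of distributions. The Hertz solution satisfies $\int p_H=\pi/2$ and $h_H=\text{const}+x^2/2+\mathcal Gp_H$. We work with
$$
v=h-h_H,\qquad r=p-p_H .
$$
For a solution, $h\ge x^2/4$ near $-\infty$. Hence (2.1) gives $p=O(|x|^{-3})$, and the next lemma applies.

**Lemma 2.4.** *Let $p\ge0$ satisfy $\int p=\pi/2$ and $p=O(x^{-2})$ at infinity. Suppose that $h=h_0+x^2/2+\mathcal Gp$ is continuous. Then $v$ is bounded, it has the same limit $v_\infty$ at $\pm\infty$, and $\Lambda v=r$. Moreover $\min v=\min h$, and this value is attained in $[-1,1]$.*

*Proof.* We have $v=v_\infty+\mathcal Gr$ for a constant $v_\infty$, and $\int r=0$. This gives the first assertions. Outside $[-1,1]$ we have $\Lambda v=p\ge0$. By Lemma B.1, $v$ attains its minimum on $[-1,1]$. Finally, $h=v$ on this interval and $h\ge v$ elsewhere. ∎

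In particular, $v>0$ for every solution. Its Poisson extension to the upper half plane is
$$
V(x,y)=\frac1\pi\int\frac{y\,v(s)}{(x-s)^2+y^2}\,ds=v_\infty-\frac1\pi\int r(s)\log|x+iy-s|\,ds, \tag{2.5}
$$
and $-\partial_yV$ is the Poisson extension of $r$.

We record three consequences of (2.1). First, $p$ is continuous as a map into $[0,\infty]$. Second, $p$ is finite and nondecreasing on every interval where $h>k$. Third,
$$
q'\le\varepsilon\,\frac{h-k}{h^3}\le\varepsilon\min\{k^{-2},h^{-2}\}\quad\text{a.e. on }\mathbb R. \tag{2.6}
$$

We measure the local variation of the Hertz solution by
$$
\omega_x(L)=\operatorname*{osc}_{[x-L,x+L]}p_H+\sup_{[x-L,x+L]}|h_H'| .
$$
Its properties are listed in Lemma A.1.

## 3. Upper bound on the excess gap

This section proves the following estimate.

**Theorem 3.1.** *Every solution satisfies $\sup v\lesssim k$.*

### 3.1. An estimate near a constriction

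Suppose that the gap is small at $x_0$ and that the pressure is not low on one side of $x_0$. If $v$ were large nearby, it would grow at least like a square root on that side. This would require a deep, narrow trough of pressure on the other side. By (2.6), the pressure cannot climb out of such a trough quickly. The next lemma makes this quantitative.

**Lemma 3.2.** *Let $I$ be an interval of length $L$ with endpoint $x_0$. Suppose that $p\ge t$ and $p_H\le t+\rho$ on $I$, where $t,\rho\ge0$. Let $\mu\ge\varepsilon\eta(t)/k^2$. Then, for $0<\sigma\le L$,*
$$
V(x_0,L)\lesssim\sqrt{L/\sigma}\,\big(v(x_0)+\mu\sigma^2+\sigma\,\omega_{x_0}(2\sigma)\big)+\rho L .
$$

*Proof.* Write $\omega=\omega_{x_0}(2\sigma)$. We first show that
$$
r(x)\ge-\mu\sigma-\rho-\omega-CV(x_0,\sigma)/\sigma\qquad\text{for }|x-x_0|\le\sigma. \tag{3.1}
$$
If $p(x)\ge t-\mu\sigma$, this follows from $p_H(x)\le t+\rho+\omega$. Otherwise $p(x)+\mu\sigma<t$. For $x\le x'\le x+\sigma$, inequality (2.6) then gives
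$$
q(x')\le q(x)+\varepsilon\sigma/k^2\le q(x)+\mu\sigma/\eta(t)\le Q(p(x)+\mu\sigma).
$$
Hence $r\le r(x)+\mu\sigma+\omega$ on $(x,x+\sigma)$, and Lemma B.2(1) yields (3.1).

Let $0<\theta<1$. By (3.1) and Lemma B.2(2),
$$
V(x_0,\theta\sigma)\lesssim v(x_0)+\theta\big(\mu\sigma^2+(\rho+\omega)\sigma+V(x_0,\sigma)\big).
$$
Since $r\ge-\rho$ on $I$, Lemma B.2(3) gives
$$
V(x_0,\sigma)\lesssim\theta^{-1/2}V(x_0,\theta\sigma)+\rho\sigma .
$$
We combine these inequalities and fix $\theta$ so small that the term $C\theta^{1/2}V(x_0,\sigma)$ can be absorbed. This gives
$$
V(x_0,\sigma)\lesssim v(x_0)+\mu\sigma^2+(\rho+\omega)\sigma .
$$
Another use of Lemma B.2(3), now on all of $I$, finishes the proof. ∎

### 3.2. The maximum point

**Lemma 3.3.** *The supremum $M$ of $v$ is attained at some point $x_M$. If $M>k$, then $r(x_M)>0$, and for all $x\in\mathbb R$ and $L>0$,*
$$
r(x_M)\gtrsim\frac{L\,\big(M-V(x,L)\big)}{(L+|x-x_M|)^2}. \tag{3.2}
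$$

*Proof.* If the supremum is not attained, then $v<v_\infty$ everywhere. By monotone convergence,
$$
y\,(v_\infty-V(0,y))\to\frac1\pi\int(v_\infty-v)>0\qquad\text{as }y\to\infty .
$$
By (2.5), the same quantity equals $\frac1{2\pi}\int r(s)\,y\log(1+s^2/y^2)\,ds$. This tends to zero by dominated convergence, because $\int|s\,r(s)|\,ds<\infty$. So the supremum is attained.

If $M>k$, then $h(x_M)>k$, so $r$ is finite and continuous at $x_M$. Therefore
$$
r(x_M)=\lim_{y\to0}\frac{M-V(x_M,y)}{y}=\frac1\pi\int\frac{M-v(s)}{(s-x_M)^2}\,ds .
$$
The integral is positive, since $r\not\equiv0$ and so $v$ is not constant. Inequality (3.2) follows from
$$
(s-x_M)^2\lesssim L^{-2}(L+|x-x_M|)^2\,\big(L^2+(s-x)^2\big).\qquad∎
$$

For the rest of this section, we assume that $N=M/k$ exceeds a sufficiently large absolute constant. We will reach a contradiction.

By Lemma A.1(1), there is an absolute constant $C_0$ such that $\sqrt L\le C_0\,\omega_x(L)$ whenever $0\le1-|x|<L$. Fix $\delta\in(0,1/4]$ with $6C_0\delta^{3/2}\le1/2$. Let $\bar x$ be the point of $[-1,1]$ nearest to $x_M$. Define a length $Y$ and a level $m$ by
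$$
Y\omega_{\bar x}(Y)=M,\qquad m=N^{-2/5}M .
$$
Then $2k<m<M$. Lemma A.1 gives $M\lesssim Y^{3/2}+Y^2$, so $Y\gtrsim\ell(M)\ge N^{1/5}\ell(m)$. In view of (A.1),
$$
\{h_H\le m\}\subset\{|x|\le1+\delta Y/2\}. \tag{3.3}
$$

The pressure is positive at $x_M$. It increases as long as $h>k$, and it eventually vanishes. Hence there is a first point $x_2>x_M$ with $h(x_2)=2k$. On $[x_M,x_2]$ we have
$$
p'\ge\frac{\varepsilon\eta(p)}{2h^2}. \tag{3.4}
$$

**Lemma 3.4.** *We have $\omega_{x_2}(2Y)\lesssim M/Y$.*

*Proof.* If $|x_2|\le|\bar x|+3Y$, this follows from Lemma A.1(2).

Otherwise (3.3) gives $|\bar x|<1$, so $\bar x=x_M$. Since $x_2>x_M$, it follows that $x_2>|x_M|+3Y$. On $(x_2-3Y,x_2)$, the function $p$ increases and $p_H$ does not, so $r$ increases. Lemma B.2(1), applied on the first and last thirds of this interval, gives
$$
r(x_2-2Y)\ge-CM/Y,\qquad r(x_2-Y)\le CM/Y .
$$
Thus $p_H(x_2-2Y)-p_H(x_2-Y)\lesssim M/Y$. Both points lie in $[0,1]$, by (3.3). Lemma A.1(3) gives $\omega_{x_2-Y}(Y)\lesssim M/Y$, and Lemma A.1(2) completes the proof. ∎

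### 3.3. A bound on the viscosity

Put
$$
x_3=\max\{x_M,\,x_2-\delta Y\},\qquad T=p(x_3).
$$

**Lemma 3.5.** *We have $\varepsilon\eta(T)\lesssim M^3/(NY^2)$.*

*Proof.* We first check that
$$
p_H\le T+CM/Y\quad\text{on }[x_3,x_2]. \tag{3.5}
$$
If $x_M\ge x_2-2Y$, this follows from $T\ge p(x_M)>p_H(x_M)$ and Lemma 3.4. Otherwise $p\le T$ on $(x_2-2Y,x_2-Y)$. By Lemma B.2(1), this interval contains a point where $r\ge-CM/Y$. Lemma 3.4 again gives (3.5).

Let $\mu=\varepsilon\eta(T)/k^2$ and $\sigma=\sqrt{k/\mu}$. Since $\varepsilon\eta(T)=k^3/\sigma^2$, it suffices to prove that $\sigma\gtrsim Y/N$. Suppose instead that
$$
A\sigma\le\delta Y/N, \tag{3.6}
$$
where $A\ge1$ is an absolute constant chosen below.

Let $L=\min\{x_2-x_3,A\sigma\}$, so that $LM/Y\le k$. Apply Lemma 3.2 on $(x_2-L,x_2)$ with $x_0=x_2$, $t=T$ and $\rho=CM/Y$, at the scale $\min\{\sigma,L\}$. Using $v(x_2)\le2k$ and Lemma 3.4, we obtain
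$$
V(x_2,L)\lesssim\sqrt A\,k . \tag{3.7}
$$

*Case 1: $L=A\sigma$.* On $(x_2-L,x_2)$ we have $h_H\le2k+L\omega_{x_2}(2Y)\lesssim k$. By (3.7), the mean of $h$ over this interval is $O(\sqrt A\,k)$. By (3.4) and Jensen's inequality, the increase of $p$ across the first half of the interval is at least
$$
c\,\mu k^2\,\frac{L}{Ak^2}=c\,\frac k\sigma .
$$
Assumption (3.6) gives $M/Y\le k/(A\sigma)$. Together with (3.5), this shows that $r\ge(c-C/A)\,k/\sigma$ on the second half. Lemma B.2(1) and (3.7) now give $c-C/A\le CA^{-1/2}$. We fix $A$ so large that this is false.

*Case 2: $L=x_2-x_3<A\sigma$.* Then $L<\delta Y/N$, so $x_3=x_M$. For large $N$, (3.7) gives $V(x_2,L)\le M/2$. Hence $r(x_M)\gtrsim M/L$ by (3.2). Since $p$ increases on $(x_M,x_2)$, on this interval
$$
r\ge r(x_M)-CM/Y\gtrsim M/L .
$$
Lemma B.2(1) gives $V(x_2,L)\gtrsim M$. This contradicts (3.7) for large $N$. ∎

Let $J$ be the component of $\{h>m\}$ that contains $x_M$. Its right endpoint is less than $x_2$, and $p$ is nondecreasing on $J$. By Lemma 3.5 and (2.6),
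$$
0\le p'\lesssim\frac{M^3}{NY^2h^2}\le N^{-1/5}\frac{M}{Y^2}\qquad\text{a.e. on }J\cap(-\infty,x_3]. \tag{3.8}
$$

### 3.4. Location of the maximum

**Lemma 3.6.** *We have $x_M<\min\{0,-1+Y\}$ and $(-\infty,x_M]\subset J$.*

*Proof.* Let $e=1$ if $x_M\ge0$, and $e=-1$ otherwise. Then $p_H(x_M+es)$ is nonincreasing in $s\ge0$. If $x_M+es\in\overline J$, the monotonicity of $p$ and (3.8) give
$$
p(x_M+es)\ge p(x_M)-CN^{-1/5}Ms/Y^2 . \tag{3.9}
$$
Let $A\ge2$ be a new constant. It will be chosen in Step 2, and $N$ is then taken large in terms of $A$.

**Step 1: $J$ contains $x_M+es$ for $0\le s\le AY$.**

Suppose not. Then $J$ has an endpoint $x_1=x_M+eL$ with $0<L\le AY$, and $h(x_1)=m$. Let $I$ be the interval between $x_M$ and $x_1$. Put
$$
t=\inf_Ip,\qquad \rho=CN^{-1/5}ML/Y^2 .
$$
Then $t\le T$. By (3.9), on $I$ we have
$$
p_H\le p_H(x_M)\le p(x_M)\le t+\rho,\qquad r\ge r(x_M)-\rho . \tag{3.10}
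$$
We also have $|x_1|\le|\bar x|+AY$. This is clear if $\bar x=x_M$, and it follows from (3.3) if $|\bar x|=1$. Thus Lemma A.1(2) gives $\omega_{x_1}(2Y)\lesssim_AM/Y$.

By Lemma 3.5, we may apply Lemma 3.2 at $x_1$ with
$$
\mu=CNM/Y^2,\qquad\sigma=\min\{L,\,N^{-7/10}Y\}.
$$
With these choices,
$$
v(x_1)\le m,\qquad \mu\sigma^2\lesssim m,\qquad \sigma\omega_{x_1}(2\sigma)\lesssim_Am .
$$
Therefore
$$
V(x_1,L)\lesssim_AN^{7/20}m+N^{-1/5}M\lesssim N^{-1/20}M . \tag{3.11}
$$

For large $N$, (3.2) and (3.11) give $r(x_M)\gtrsim M/L$. Since $\rho L\lesssim_AN^{-1/5}M$, (3.10) shows that $r\gtrsim M/L$ on $I$. By Lemma B.2(1), $V(x_1,L)\gtrsim M$. This contradicts (3.11).

**Step 2: the maximum lies at the inlet.**

By Step 1, (3.9), and $r(x_M)>0$, for $Y\le s\le AY$ we have
$$
r(x_M+es)\ge p_H(x_M)-p_H(x_M+eY)-CAN^{-1/5}M/Y .
$$
Lemma B.2(1) and $V\le M$ then imply
$$
p_H(x_M)-p_H(x_M+eY)\lesssim\big(A^{-1}+AN^{-1/5}\big)M/Y .
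$$
If $|x_M|+Y\le1$, the left side is comparable to $M/Y$ by Lemma A.1(3). This is impossible once $A$, and then $N$, are large. Hence $|x_M|>1-Y$.

If $e=1$, Step 1 would give a point of $J$ beyond $1+Y$. But $\sup J<x_2\le1+\delta Y/2$. Thus $e=-1$ and $x_M<-1+Y$. By Step 1, $J$ extends to the left of $-1-Y$. By (3.3), it then contains $(-\infty,x_M]$. ∎

### 3.5. Exclusion of a thick inlet

*Proof of Theorem 3.1.* By Lemma 3.6, $1-|\bar x|<Y$. Hence
$$
M\asymp Y^{3/2}+Y^2,\qquad Y^{3/2}\le C_0M .
$$
We have $h>m$ on $J$. By (A.1), we also have $h(-1-d)\gtrsim M(d/Y)^{3/2}$ for $d\ge Y$. Integrating (3.8) from $-\infty$ therefore gives
$$
p(x)\lesssim N^{-1/5}\frac{MY}{(Y+|x+1|)^2}\qquad\text{for }x\in J,\ \ x\le\min\{x_3,-1+Y\}. \tag{3.12}
$$

This applies at $x_M$, where $r\le p$. Comparing it with (3.2) for $(x,L)=(-1,Y)$, we find $M-V(-1,Y)\lesssim N^{-1/5}M$. Harnack's inequality for $M-V\ge0$ gives
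$$
M-V(x,\delta Y)\lesssim N^{-1/5}M\qquad\text{for }|x+1|\le Y. \tag{3.13}
$$

Let $x_1=\sup J$. Then $h(x_1)=m$, and $x_1\ge-1-\delta Y/2$ by (3.3).

Suppose first that $x_1\le-1+3\delta Y$. Within distance $\delta Y$ of $x_1$ we have $r\ge-p_H\ge-\sqrt{8\delta Y}$. By Lemma B.2(2) and the choice of $\delta$,
$$
V(x_1,\delta Y)\le2m+6(\delta Y)^{3/2}\le2m+M/2 .
$$
This contradicts (3.13) for large $N$.

In the remaining case,
$$
-1+3\delta Y<x_1<x_2\le1+\delta Y/2 .
$$
In particular $\delta Y<4/5$, so $M\lesssim Y^{3/2}$. The interval $I=(-1+\delta Y,-1+2\delta Y)$ lies in $J\cap(-\infty,x_3]$. On $I$ we have $p_H\ge\sqrt{\delta Y/2}$, while (3.12) gives $p\lesssim N^{-1/5}\sqrt Y$. Thus $-r\gtrsim\sqrt Y$ on $I$.

On the other hand, Lemma B.2(1) for the function $M-v$, together with (3.13), gives
$$
\inf_I(-r)\lesssim N^{-1/5}\sqrt Y .
$$
This is again a contradiction. Hence $N$ is bounded by an absolute constant. ∎

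## 4. Film thickness and existence of solutions

We now use $0<v\lesssim k$ to estimate first $k$ and then $\min h$. These estimates supply the bounds needed in a fixed-point argument.

We begin with two bounds on $q$. The function $q$ vanishes at every $x>1$ with $h_H(x)>k$, since otherwise it would increase forever. Integrating (2.6), and using $h\ge h_H$ and (A.1), we find
$$
q(x)\lesssim\frac{\varepsilon}{k^2}\big(\ell+(x+1)_+\big),\qquad
q(x)\lesssim\frac{\varepsilon(1+\ell)}{k^2}\Big(1+\frac{|x|}{1+\ell}\Big)^{-3}. \tag{4.1}
$$

### 4.1. The central film thickness

**Proposition 4.1.** *Every solution satisfies $\varepsilon\ell/k^2\asymp Q(P)$.*

*Proof.* Choose $x_0=-1-C\ell$ so that $h_H\ge2k$ on $(-\infty,x_0]$. On this half line $q$ is positive and $q'\ge\varepsilon/(2h^2)$. By Theorem 3.1, $h\lesssim k$ on $(x_0-2\ell,x_0)$. Hence $q\gtrsim\varepsilon\ell/k^2$ on $I=(x_0-\ell,x_0)$.

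On $I$ we have $p=r$, so Lemma B.2(1) gives $\inf_Ip\lesssim k/\ell$. The load condition gives $\inf_Ip\lesssim1/\ell$. Thus $\inf_Ip\lesssim P$. By concavity of $Q$,
$$
\varepsilon\ell/k^2\lesssim Q(CP)\lesssim Q(P).
$$

For the converse, first let $k$ be smaller than a suitable absolute constant $k_0$. Take $I=(-1+A\ell,-1+2A\ell)\subset(-1,0)$, where $A$ is a large absolute constant. Lemma B.2(1) and Theorem 3.1 give
$$
\sup_Ip\ge\sqrt{A\ell}-\frac{Ck}{A\ell}\ge\sqrt\ell=P .
$$
The first bound in (4.1) then gives $Q(P)\lesssim\varepsilon\ell/k^2$.

If $k\ge k_0$, then $1+\ell\asymp\ell\asymp1/P$. By the second bound in (4.1),
$$
q\le\theta\,(1+|x|/\ell)^{-3}Q(P),\qquad\theta=\frac{C\varepsilon\ell}{k^2Q(P)} .
$$
If $\theta\le1$, concavity gives $p\le\theta(1+|x|/\ell)^{-3}P$. The load condition then forces $\theta\gtrsim1$. ∎

### 4.2. The minimum film thickness

**Proposition 4.2.** *Every solution satisfies $\min h\gtrsim k$.*

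*Proof.* By Lemma 2.4, $d:=\min h=v(x_*)$ for some $x_*\in[-1,1]$. We may assume that $d/k$ is small.

Suppose that the mean of $h$ over $(x_*,x_*+\lambda)$ is $O(d)$. Then $h\le Cd\le k/2$ on a subset of measure at least $\lambda/2$. On that subset, (2.1) gives $q'\le-c\,\varepsilon k/d^3$. Elsewhere $q'\le\varepsilon/k^2$. Consequently
$$
q(x)-q(x_*+\lambda)\gtrsim\frac{\varepsilon k\lambda}{d^3}\qquad\text{for }x_*-\lambda\le x\le x_* . \tag{4.2}
$$

*Case 1: $k\ge1$.* Take $\lambda=\min\{d,\sqrt d\}$. Since $r\ge-1$, Lemma B.2(2) gives $V(x_*,\lambda)\le4d$. By (A.1), $h_H\lesssim d$ within distance $\lambda$ of $x_*$. So (4.2) applies. Since $q\lesssim\varepsilon k^{-3/2}$ by (4.1), we get
$$
k^{5/2}\lesssim d^3/\lambda\lesssim d^2k^{1/2}.
$$
Hence $k\lesssim d$.

*Case 2: $k\le1$.* Now $P=\sqrt\ell=k/\ell$. Let $a=p_H(x_*)$, so that $|p_H-a|\le2P$ within distance $2\ell$ of $x_*$. Let $t=p(x')$ be the minimum of $p$ on $[x_*-\ell,x_*+\ell]$. Put
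$$
s=\max\{a-t,\,AP\},
$$
where $A$ is a large absolute constant. We claim that
$$
Q(t+s/2)-Q(t)\lesssim\frac{\varepsilon}{ks}. \tag{4.3}
$$

If $s=AP$, concavity and Proposition 4.1 bound the left side by
$$
Q(AP)\lesssim\frac{\varepsilon\ell}{k^2}=\frac{\varepsilon}{kP}\lesssim\frac{\varepsilon}{ks}.
$$
Otherwise put $L=Ak/s<\ell$. By Lemma B.2(1) and Theorem 3.1,
$$
\sup_{(x',x'+L)}p\ge a-2P-Ck/L\ge a-s/2=t+s/2,
$$
provided $A$ is large. By (2.6), the left side of (4.3) is then at most $\varepsilon L/k^2=A\varepsilon/(ks)$. This proves the claim.

Take $\lambda=d/s\le\ell$. Within distance $\ell$ of $x_*$ we have $r\ge t-a-2P\ge-3s$. Lemma B.2(2) therefore gives $V(x_*,\lambda)\lesssim d$. Within distance $\lambda$ of $x_*$ we also have $h_H\lesssim\lambda^{3/2}\le\lambda P\le d$. So (4.2) applies.

By Lemma B.2(1), some $x\in(x_*-\lambda,x_*)$ satisfies
$$
p(x)\le a+2P+Cd/\lambda\le t+Cs .
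$$
Moreover $p(x_*+\lambda)\ge t$. From (4.2), (4.3) and concavity,
$$
\frac{\varepsilon k}{d^2s}\lesssim Q(t+Cs)-Q(t)\lesssim\frac{\varepsilon}{ks}.
$$
Again $k\lesssim d$. ∎

### 4.3. Existence by a fixed-point method

We include the following construction so that the estimates are known to apply to a nonempty class in our setting. The argument relies on their uniformity in $\eta$.

**Proposition 4.3.** *If $Q(\infty)=\infty$, a solution exists for every $\varepsilon>0$.*

*Proof.* Let $X$ be the Banach space of continuous functions with norm $\sup(1+x^2)|p|$. Let
$$
K=\Big\{p\in X:\ p\ge0,\ \int p=\pi/2\Big\}.
$$
Fix $0<d_0<1<d_1$. In the first two steps, constants may depend on $d_0,d_1,\varepsilon$ and $\eta$.

**Step 1: the pressure generated by a gap.**

For $(p,d)\in K\times[d_0,d_1]$, let $h=h_0+x^2/2+\mathcal Gp$, with $h_0$ chosen so that $\min h=d$. By Lemma 2.4, $h\ge d+h_H$. Apply Lemma B.2(2) at the minimum point, with $\rho=1$. It shows that the integral of $h$ over any fixed bounded interval is bounded uniformly in $(p,d)$.

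Define
$$
S_j(x)=\int_{-\infty}^xh^{-j},\qquad k=\inf_{\mathbb R}\frac{S_2}{S_3},\qquad W=\varepsilon(S_2-kS_3)\ge0 .
$$
The bounds on $h$ and Jensen's inequality give $d_0\le k\le C_1$. Choose $R_0$ so that $h_H>2C_1$ for $|x|\ge R_0$. Then $S_2/S_3>2k$ for $x\le-R_0$, and $W'>0$ for $|x|\ge R_0$. It follows that the infimum defining $k$ is attained in $[-R_0,R_0]$, and $W$ vanishes at that point.

Set
$$
\tilde q(x)=W(x)-\inf_{s\ge x}W(s),\qquad\tilde p=Q^{-1}(\tilde q).
$$
Then $\tilde q=W>0$ for $x<-R_0$, and $\tilde q=0$ for $x\ge R_0$. On $\{\tilde q>0\}$ the infimum is locally constant, so $\tilde q'=W'$. On $\{\tilde q=0\}$ we have $W'\ge0$, which means $h\ge k$. Thus $\tilde q$ satisfies (2.1) and condition 3 of Definition 2.1.

**Step 2: a fixed point.**

The functions $\tilde p$ are uniformly Lipschitz and bounded by $C(1+|x|)^{-3}$. They therefore form a precompact subset of $X$. For $x<-R_0$ we have $\tilde p\ge W\ge\varepsilon S_2/2$, so $\int\tilde p\ge c>0$.

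If $(p_n,d_n)$ converges, the corresponding gaps converge locally uniformly. Then $S_2$, $S_3$, $k$ and $\tilde q$ converge, and $\tilde p$ converges in $X$.

Put $\theta=\pi/(2\int\tilde p)$. Let $\Pi$ be the nearest point projection onto $[d_0,d_1]$. By Schauder's theorem, the map
$$
(p,d)\mapsto\big(\theta\tilde p,\ \Pi(d+1-\theta)\big)
$$
has a fixed point in $K\times[d_0,d_1]$.

**Step 3: $\theta=1$ at the fixed point.**

Consider the viscosity law $\eta(\cdot/\theta)$. Its reduced pressure function is $\theta Q(\cdot/\theta)$. The fixed point is a solution for this law, with speed $\theta\varepsilon$. Theorem 3.1 and Propositions 4.1 and 4.2 therefore give
$$
d\asymp k,\qquad\varepsilon\ell/k^2\asymp Q(P/\theta),
$$
with absolute constants.

If $\theta>1$, then $d=d_0$ and $Q(P/\theta)\le1$. This gives $\varepsilon\lesssim d_0^{4/3}$.

If $\theta<1$, then $k\ge d=d_1$ and $Q(P/\theta)\ge Q(P)\ge P/\eta(1)$. This gives $d_1\lesssim\varepsilon\eta(1)$.

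Both are impossible if $d_0$ is small enough and $d_1$ is large enough. Hence $\theta=1$. ∎

*Proof of Theorem 2.2.* Lemma 2.4, Theorem 3.1 and Proposition 4.2 give $k\lesssim\min h\le v\lesssim k$, which is (2.2). Relation (2.3) is Proposition 4.1, and existence is Proposition 4.3. ∎

## 5. Asymptotic behavior for the Barus law

In this section $\eta(t)=e^{\alpha t}$ on $[0,1]$. Since $P\le1$, we have $Q(P)\asymp\min\{P,1/\alpha\}$. Relation (2.3) becomes
$$
\varepsilon\asymp\min\big\{k,\ k^{5/3},\ \alpha^{-1}\max\{k^{4/3},k^{3/2}\}\big\}.
$$
Inverting it gives (1.3).

In the three limits of Theorem 2.3, it follows that
$$
k\asymp\varepsilon\to\infty,\qquad k\asymp(\varepsilon\alpha)^{2/3}\to\infty,\qquad k\asymp(\varepsilon\alpha)^{3/4}\to0, \tag{5.1}
$$
respectively. In the last two limits $\alpha\to\infty$. Hence, for fixed $c>0$, eventually
$$
\alpha q\le1-c\ \Longrightarrow\ p\lesssim_cq,\qquad\qquad\alpha q\ge1\ \Longrightarrow\ p\ge1. \tag{5.2}
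$$

Write $F(H)=(H-1)/H^3$. We index the sequence of solutions by $n$, but omit the index on $\varepsilon$, $\alpha$ and $k$. The limits below are uniquely determined, so it suffices to argue along subsequences.

### 5.1. The rigid limits

*Proof of Theorem 2.3(1) and (2).* Put $x=\sqrt k\,\xi$, and define
$$
u_n=v/k,\qquad H_n=h/k,\qquad q_n=k^{3/2}q/\varepsilon .
$$
Then $u_n\asymp1$ and $\|\Lambda u_n\|_{L^1}\le\pi/k\to0$. By Lemma B.3, a subsequence of $u_n$ converges a.e. to a bounded function $u$ with $\Lambda u=0$. By Liouville's theorem, $u$ is a constant $a>0$. Thus $H_n\to H=a+\xi^2/2$ a.e.

The functions $q_n$ are uniformly Lipschitz and vanish for $\xi\ge C$. By (4.1), they are bounded by $C(1+|\xi|)^{-3}$. So a subsequence converges, uniformly and in $L^1$, to some $\hat q\ge0$. The limit satisfies $\hat q'\le F(H)$, with equality on $\{\hat q>0\}$ and near $-\infty$.

Since $\hat q$ returns to zero, we have $a<1$. Let $b=\sqrt{2(1-a)}$. Then $\hat q$ increases on $(-\infty,-b)$ and strictly decreases on $(-b,b)$. It vanishes on $[b,\infty)$, since otherwise it would increase forever. Hence $\int_{-\infty}^bF(H)\,d\xi=0$. The substitution $\xi=\sqrt{2a}\,z$ turns this into (2.4), with $1/a=1+\beta^2$. It follows that
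$$
\int\hat q\,d\xi=-\int_{-\infty}^bF(H)H'\,d\xi=\int_1^\infty F(H)\,dH=\frac12,
$$
$$
\max\hat q=\int_b^\infty F(H)\,d\xi=\int_{\mathbb R}F(H)\,d\xi=C_B .
$$

In limit (1), $(1+\alpha)q\lesssim(1+\alpha)\varepsilon^{-1/2}\to0$. Hence $p=(1+o(1))q$ uniformly. The load condition gives
$$
\frac\pi2\sim\frac\varepsilon k\int\hat q\,d\xi=\frac{\varepsilon}{2k},
$$
that is, $k\sim\varepsilon/\pi$.

In limit (2), write $\alpha q=\gamma_nq_n$, where $\gamma_n=\varepsilon\alpha k^{-3/2}$. By (5.1), we may assume that $\gamma_n\to\gamma\in(0,\infty)$.

If $\gamma C_B>1$, then (5.2) gives $p\ge1$ on intervals whose lengths tend to infinity. If $\gamma C_B<1$, then (5.2) gives $\int p\lesssim_\gamma\int q\lesssim\varepsilon/k\to0$. Both contradict the load condition. Hence $\gamma C_B=1$. ∎

### 5.2. The Ertel–Grubin limit

*Proof of Theorem 2.3(3).* Here $\ell=k^{2/3}\to0$, and $\alpha\sqrt\ell\asymp(\varepsilon\alpha^5)^{1/4}\to\infty$. Put $x=-1+\ell\xi$, and define
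$$
u_n=v/k,\qquad H_n=h/k,\qquad p_n=p/\sqrt\ell,\qquad q_n=\alpha q,\qquad\gamma_n=\varepsilon\alpha k^{-4/3}.
$$
Then $u_n\asymp1$ and $\gamma_n\asymp1$. Locally uniformly in $\xi$,
$$
p_H/\sqrt\ell\to p_*=\sqrt{2\xi_+},\qquad h_H/k\to H_*=\tfrac{2\sqrt2}{3}\,(-\xi)_+^{3/2}.
$$

**Step 1: the limit problem.**

We have $\Lambda u_n=p_n-p_H/\sqrt\ell$. Testing this against smooth bumps shows that the nonnegative functions $p_n$ are bounded in $L^1_{\rm loc}$. The functions $q_n$ are uniformly Lipschitz. By (2.6), $q_n\lesssim\xi^{-2}$ for $\xi\le-1$.

Using Lemma B.3, we pass to a subsequence along which:

- $\gamma_n\to\gamma\in(0,\infty)$;
- $u_n\to u$ almost everywhere;
- $p_n\to\nu\ge0$ as locally finite measures;
- $q_n\to\hat q$ locally uniformly.

With $H=H_*+u$, the limit satisfies
$$
\Lambda u=\nu-p_*,\qquad\hat q(-\infty)=0,\qquad\hat q'\le\gamma F(H). \tag{5.3}
$$
Equality holds in the last relation on $\{\hat q>0\}$ and near $-\infty$, where $H>1$.

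By (5.2), $p_n\to\infty$ locally uniformly on $\{\hat q>1\}$. This set is therefore empty. Also by (5.2), $p_n\to0$ locally uniformly on $\{\hat q<1\}$. Thus $\nu$ is supported in the closed set
$$
E=\{\hat q=1\}.
$$
This set is bounded below. It is nonempty and unbounded above, because smooth averages of $\nu-p_*=\Lambda u$ over unit intervals are bounded, while $p_*\to\infty$.

**Step 2: $H=1$ on $E$, and $H$ is convex off $E$.**

By Lemma B.3, we may choose $u$ so that every point is a Lebesgue point. Then $\hat q$ is differentiable at each $\xi\in E$, with derivative $\gamma F(H(\xi))$. Since $\hat q$ has a maximum there, $H(\xi)=1$.

Let $\varphi\ge0$ be a test function supported outside $E$. From $h''=1-\Lambda p$ we obtain
$$
\int H_n\varphi''=\frac{\ell^2}{k}\int\varphi-\int p_n\Lambda\varphi .
$$
Outside the support of $\varphi$ we have $\Lambda\varphi\le0$. On the support, $p_n\to0$ uniformly. Hence $\int H\varphi''\ge0$, so $H$ is convex on each component of $\mathbb R\setminus E$. Its limit at a finite endpoint of such a component is $1$, because that endpoint is a Lebesgue point in $E$.

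**Step 3: $E$ is a half line and $H\ge1$.**

On a bounded component of $\mathbb R\setminus E$, convexity would give $H\le1$. By (5.3), $\hat q$ would be nonincreasing there. This is impossible, since $\hat q<1$ inside the component and $\hat q=1$ at its right endpoint. Therefore $E=[\xi_0,\infty)$ for some $\xi_0$, and $u$ is continuous on $\mathbb R$.

If $H(\xi)\le1$ for some $\xi<\xi_0$, then $H\le1$ on $[\xi,\xi_0]$ by convexity. This gives the same contradiction. So $H>1$ on $(-\infty,\xi_0)$.

**Step 4: $u\equiv1$.**

On $[0,\infty)$ we have $u=H\ge1$. On $(-\infty,0)$ we have $\Lambda u=\nu\ge0$. Lemma B.1 gives $u\ge1$ everywhere.

Since $H_*+u=1$ on $E$, it follows that $\xi_0\ge0$ and that $u=1$ on $E$. Outside $E$ we have $\Lambda u=-p_*\le0$. Lemma B.1, applied to $-u$, gives $u\le1$. Thus $u\equiv1$. In particular $\nu=p_*$, so $\xi_0=0$.

Finally, $\hat q'=\gamma F(1+H_*)$ on $(-\infty,0)$. Integrating and substituting $w=H_*(\xi)$, we obtain
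$$
\frac1\gamma=\int_{-\infty}^0F(1+H_*)\,d\xi
=\frac23\Big(\frac98\Big)^{1/3}\int_0^\infty\frac{w^{2/3}}{(1+w)^3}\,dw
=3^{-1/3}\cdot\frac{2\pi}{9\sqrt3}=C_G .
$$
Hence $k^{4/3}\sim C_G\,\varepsilon\alpha$. This completes the proofs of Theorems 2.3 and 1.1. ∎

## 6. Relation to the classical formulas

Let $R$ be the reduced radius, $E'$ the reduced modulus, $w$ the load per unit length, and $\bar u$ the mean surface speed. Let $\eta_0$ be the ambient viscosity and $\alpha_0$ the pressure–viscosity coefficient. The Hertz half-width and peak pressure are
$$
a=\Big(\frac{8wR}{\pi E'}\Big)^{1/2},\qquad p_0=\frac{2w}{\pi a}.
$$
System (1.1) measures $x$, $p$ and $h$ in units of $a$, $p_0$ and $a^2/R$. Its parameters are
$$
\varepsilon=\frac{12\eta_0\bar uR^2}{p_0a^3},\qquad\alpha=\alpha_0p_0 .
$$

For the dimensional central thickness $h_c=ka^2/R$, Theorem 2.3(3) reads
$$
\frac{h_c}{R}\sim1.31\ldots\times\Big(\frac{2\alpha_0\eta_0\bar u}{R}\Big)^{3/4}\Big(\frac{w}{E'R}\Big)^{-1/8}.
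$$
This is the elastic piezoviscous asymptote of [18]. The often quoted exponents $8/11$ and $-1/11$ of [11] come from a numerical fit to the inlet integral, whose heavy-load limit has the exponents above. Parts (1) and (2) of Theorem 2.3 are the formulas of Martin and Blok, written for the thickness at the pressure maximum.

For constant viscosity and $\varepsilon\le1$, we have proved Herrebrugh's scaling $k\asymp\min h\asymp\varepsilon^{3/5}$. Matched asymptotics predict that $k/\varepsilon^{3/5}$ converges as $\varepsilon\to0$, to about $0.44$ [2, 21]. A proof of this convergence appears to require uniqueness for the isoviscous inlet layer, which we leave open.

## Appendix A. The Hertz solution

From (1.2),
$$
h_H(x)\asymp d^{3/2}+d^2,\qquad|h_H'(x)|\asymp d^{1/2}+d,\qquad d=(|x|-1)_+ . \tag{A.1}
$$

**Lemma A.1.** *Let $x\in[-1,1]$ and $L>0$.*

1. *If $L\le1$, then $\omega_x(L)\asymp L(|x|+L)/\sqrt{1-|x|+L}$. If $L\ge1$, then $\omega_x(L)\asymp L$. In particular $\omega_x(L)\lesssim\sqrt L+L$, and the two sides are comparable when $1-|x|<L$.*
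2. *If $\lambda\ge1$ and $x'\in\mathbb R$ satisfies $|x'|\le|x|+\lambda L$, then $\omega_{x'}(\lambda L)\lesssim\lambda^2\omega_x(L)$.*
3. *If $0\le x<x+L\le1$, then $p_H(x)-p_H(x+L)\asymp\omega_x(L)\asymp\omega_{x+L}(L)$.*

*Proof.* By symmetry, assume that $x\ge0$. For $0\le a<b\le1$,
$$
p_H(a)-p_H(b)=\frac{(b-a)(b+a)}{p_H(a)+p_H(b)}\asymp\frac{(b-a)\,b}{\sqrt{1-a}}. \tag{A.2}
$$

For $L\le1$, take $a=(x-L)_+$ and $b=\min\{x+L,1\}$. Then $b-a\asymp L$, $b\asymp x+L$, and $1-a\asymp1-x+L$. This gives the formula in (1) for the oscillation of $p_H$. The term involving $h_H'$ vanishes unless $x+L>1$. In that case it is $O(\sqrt L)$, while the oscillation is comparable to $\sqrt L$. For $L\ge1$, the oscillation equals $1$, and (A.1) gives the claim.

The expressions in (1) are nondecreasing in $|x|$. They grow by at most a factor $C\lambda^2$ when $L$ is replaced by $\lambda L$. This proves (2) when $|x'|\le|x|$. Otherwise we use $\omega_{x'}(\lambda L)\le\omega_x(2\lambda L)$.

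Part (3) follows from (1) and (A.2). ∎

## Appendix B. On the half Laplacian

The facts in this appendix are standard consequences of potential theory [16]. We give the forms that we use. For bounded $u$, the distribution $\Lambda u$ is defined by duality, since $\Lambda\varphi=O((1+x^2)^{-1})$ for test functions $\varphi$. We write $U$ for the Poisson extension of $u$.

**Lemma B.1.** *Let $u$ be bounded and continuous. Let $E\subset\mathbb R$ be a closed set containing an interval. If $\Lambda u\ge0$ outside $E$, then $\inf_{\mathbb R}u=\inf_Eu$.*

*Proof.* The function $U(x,|y|)$ is bounded and continuous. Its Laplacian is $-2\Lambda u$, carried by the real axis. So it is superharmonic in $\mathbb C\setminus E$. The minimum principle for bounded superharmonic functions applies, because $E$ is nonpolar and the point at infinity is polar. ∎

Suppose that $u\ge0$. Comparing Poisson kernels gives Harnack's inequality: $U(x,L)\asymp U(x',L')$ whenever $|x-x'|\lesssim L\asymp L'$. It also shows that the mean of $u$ over $(x-L,x+L)$ is at most $CU(x,L)$.

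**Lemma B.2.** *Let $u\ge0$ be bounded and continuous, with $f=\Lambda u\in L^1_{\rm loc}$. Let $I$ be an interval of length $L$, and let $\rho\ge0$.*

1. *If $\operatorname{dist}(x_0,I)\le L$, then*
$$
\operatorname*{ess\,inf}_If\le CU(x_0,L)/L,\qquad\operatorname*{ess\,sup}_If\ge-CU(x_0,L)/L .
$$
2. *If $f\ge-\rho$ on $(x_0-\sigma,x_0+\sigma)$, then $U(x_0,\sigma)\le2u(x_0)+2\rho\sigma$.*
3. *If $x_0$ is an endpoint of $I$ and $f\ge-\rho$ on $I$, then for $0<\sigma\le L$,*
$$
U(x_0,L)\lesssim\sqrt{L/\sigma}\;U(x_0,\sigma)+\rho L .
$$

*Proof.* (1) Rescale a fixed smooth probability density on $(0,1)$ to a probability density $\varphi_I$ on $I$. Then $|\Lambda\varphi_I(s)|\lesssim(L^2+(s-x_0)^2)^{-1}$. Hence
$$
\Big|\int f\varphi_I\Big|=\Big|\int u\,\Lambda\varphi_I\Big|\lesssim U(x_0,L)/L .
$$

For the other two parts, we use M. Riesz's Poisson kernel of an interval [16, Chapter I]. We also use the identity $\Lambda\sqrt{((x-a)(b-x))_+}=1$ on $(a,b)$ [9]. Together with Lemma B.1, they show that if $f\ge-\rho$ on $(a,b)$, then for $a<x<b$,
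$$
u(x)\ge\sqrt{(x-a)(b-x)}\,\Big(-\rho+\frac1\pi\int_{\mathbb R\setminus(a,b)}\frac{u(s)\,ds}{|s-x|\sqrt{(s-a)(s-b)}}\Big). \tag{B.1}
$$

(2) Apply (B.1) at the center of $(x_0-\tau,x_0+\tau)$, where $0<\tau<\sigma$. This gives
$$
u(x_0)+\rho\sigma\ge\frac\tau\pi\int_{|s|>\tau}\frac{u(x_0+s)}{s^2}\,ds .
$$
Average over $\tau\in(0,\sigma)$. The kernel on the right becomes
$$
\frac1{2\pi}\min\Big\{\frac1\sigma,\frac{\sigma}{s^2}\Big\}\ge\frac1{2\pi}\,\frac{\sigma}{\sigma^2+s^2},
$$
which proves the claim.

(3) We may take $x_0=0$ and $I=(0,L)$. Write $U_0=U(0,L)$. We may assume that $U_0\ge C_1\rho L$ with $C_1$ large, since otherwise there is nothing to prove.

By (2) with $\sigma=L/4$ and Harnack's inequality, $u\gtrsim U_0$ on $(L/2,3L/4)$. Now apply (B.1) on $(0,L/2)$. It gives $u(x)\gtrsim U_0\sqrt{x/L}$ for $0<x<L/4$. Hence
$$
U(0,\sigma)\gtrsim\frac1\sigma\int_0^{\sigma/4}u\gtrsim U_0\sqrt{\sigma/L}.\qquad∎
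$$

**Lemma B.3.**

1. *If $u_n$ is bounded in $L^\infty$ and $\Lambda u_n$ is bounded in $L^1_{\rm loc}$, then a subsequence of $u_n$ converges almost everywhere.*
2. *Let $u\in L^\infty$ and $\Lambda u=\nu-g$, where $\nu\ge0$ is a locally finite measure and $g$ is locally bounded. Then $u$ has a representative for which every point is a Lebesgue point.*

*Proof.* Let $\chi\ge0$ be a smooth cutoff that equals $1$ on a bounded open interval $I$.

(1) The potentials $\mathcal G(\chi\Lambda u_n)$ are precompact in $L^1_{\rm loc}$, because $\log|\cdot|\in L^1_{\rm loc}$. The remainders $u_n-\mathcal G(\chi\Lambda u_n)$ are bounded in $L^1(dx/(1+x^2))$, and $\Lambda$ annihilates them on $I$. Their even Poisson extensions are harmonic across $I$ and locally bounded in $L^1$. So the remainders are precompact in $C^\infty(I)$. A diagonal argument finishes the proof.

(2) The same decomposition shows that, on $I$, the function $u$ is the sum of a continuous function and $w=\mathcal G(\chi\nu)$. The potential $w$ is lower semicontinuous. By monotone convergence, its Poisson averages at any $x\in I$ tend to $w(x)$. This value is finite, because $w$ is essentially bounded near $x$.

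By lower semicontinuity, the Poisson averages of the negative part of $w-w(x)$ tend to zero. Hence so do those of $|w-w(x)|$. Thus $x$ is a Lebesgue point. ∎
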